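\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Equidistribution for $p+m^2+n^2=N$]
{A Short Proof of Equidistribution for Solutions of $p+m^2+n^2=N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Heath-Brown's equidistribution theorem for
$p+m^2+n^2=N$. The angle of $(m,n)$ is controlled by a classical sieve
bound and a sum over pairs of lattice points on the same circle, with
no Fourier analysis and no Hecke $L$-functions. The same device yields
the underlying Hooley--Linnik formula from the Bombieri--Vinogradov
theorem.
\end{abstract}

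\maketitle

\section{Introduction}

Hardy and Littlewood conjectured that the number of representations
$N=p+m^2+n^2$, with $p$ prime, is asymptotic to $C(N)N/\log N$. Here
\[
C(N)=\pi\prod_{p\nmid N}\left(1+\frac{\chi(p)}{p(p-1)}\right)
\prod_{p\mid N}\left(1-\frac{\chi(p)}{p}\right),
\]
and $\chi$ is the non-principal character modulo $4$. Hooley \cite{H}
proved this under the Generalized Riemann Hypothesis, and Linnik
\cite{Lin} unconditionally. The distribution of the solutions was
studied by Bredikhin and Linnik \cite{BL}, and by Heath-Brown
\cite[Theorem 1.1]{HB}, who obtained the following result with an
unspecified positive constant in place of $1/25$. We take arguments in
$(0,2\pi]$.

\begin{theorem}\label{main}
Uniformly for integers $N\ge2$, for $0\le a<b\le1$ and for
$0\le c<d\le2\pi$, the number of pairs $(p,\alpha)$, with $p$ prime and
$0\ne\alpha\in\ZZ[i]$, such that
\[
p+|\alpha|^2=N,\qquad aN<p\le bN,\qquad c<\arg\alpha\le d,
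\]
is
\[
\frac{(b-a)(d-c)}{2\pi}\,C(N)\frac{N}{\log N}
+O\left(\frac{N}{(\log N)^{1+1/25}}\right).
\]
\end{theorem}

Our purpose is to give a simpler proof. We may suppose that $N$ is
large, and we write throughout
\[
L=\log N,\qquad \ell=\log\log N,\qquad s=1+1/L.
\]
The letters $p,q$ denote primes, $\tau$ is the divisor function, and all
implied constants are absolute.

For $n\in\NN$ let $r(n)$ be the number of $\alpha\in\ZZ[i]$ with
$|\alpha|^2=n$. Put $\theta(\alpha)=(\arg\alpha)/2\pi\in\RR/\ZZ$ and
$\psi(t)=t-\lfloor t\rfloor-\frac12$, and define
\[
S_n(t)=\sum_{|\alpha|^2=n}\psi(t-\theta(\alpha)),\qquad
\Delta(n)=\sup_t|S_n(t)|.
\]
Since $(u,v]$ contains $v-u+\psi(u)-\psi(v)$ integers, we have
\begin{equation}\label{arc}
\#\{\alpha:|\alpha|^2=n,\ c<\arg\alpha\le d\}
=\frac{d-c}{2\pi}r(n)+O(\Delta(n)).
\end{equation}
On summing this over $n=N-p$ we see that Theorem \ref{main} follows
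from the next two results.

\begin{theorem}\label{ang}
We have
\[
\sum_{p<N}\Delta(N-p)\ll N\ell^4L^{-7/6}.
\]
\end{theorem}

\begin{theorem}\label{rad}
Uniformly for $0\le x\le N$ we have
\[
\sum_{p\le x,\ p<N}r(N-p)=C(N)\frac{x}{L}+O(N\ell^5L^{-25/24}).
\]
\end{theorem}

The idea of taking absolute values on each circle separately is
Heath-Brown's. He then applies the Erd\H{o}s--Tur\'an inequality,
observes that the resulting Weyl sums are multiplicative in $n$, bounds
their average by Pollack's theorem \cite{P} on multiplicative functions
over sifted sets, and finishes with the Prime Number Theorem for Hecke
characters, uniformly in the frequency. We need none of these steps.
Deleting one large prime factor from $N-p$ at most doubles $\Delta$, so
the sieve reduces us to the unrestricted sum $\sum\Delta(m)m^{-s}$. This
is small because few circles carry lattice points, while the mean square
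of $S_m$ is bounded on average. That mean square is a sum over $\ZZ[i]$,
which we simply compare with an integral.

Section \ref{s2} carries this out, and replaces the whole of the
argument given in \cite{HB} for Theorem \ref{main}. At the end of that
section we also recover, in a few lines, the Weyl sum estimate
\cite[Theorem 1.2]{HB}. We do not discuss the results of \cite{HB} on
Ch\^atelet surfaces.

A result like Theorem \ref{rad} is taken in \cite{HB}, without proof, as
an adaptation of Hooley's work \cite[Chapter 5]{H2}. Assing, Blomer and
Li \cite{ABL} obtain a much sharper error term, and treat coefficients
of cusp forms as well, using spectral theory and the Riemann Hypothesis
for varieties over finite fields. We could therefore quote the result.
We prove it in \S\ref{s3} instead, since the method of \S\ref{s2} also
disposes quickly of the difficult part of Hooley's argument, the
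divisors close to $\sqrt N$. Apart from textbook estimates, our only
inputs are thus the sieve bound \eqref{sieve} and, for \S\ref{s3} alone,
the Bombieri--Vinogradov theorem \eqref{BV}.

The individual devices are classical. Removing a large prime factor of a
shifted prime and then sieving goes back to Erd\H{o}s \cite{E}. The
average discrepancy over all circles was estimated, using Hecke
characters, by K\'atai and K\"ornyei \cite{KK} and by Erd\H{o}s and Hall
\cite{EHa}. The inequality \eqref{lev} is a form of LeVeque's
\cite{LeV}, and the parametrization in Lemma \ref{pairs} is the one
behind Ramanujan's formula for $\sum r(n)^2n^{-s}$. In \S\ref{s3} the
three ranges of divisors, and the plan of playing a mean square against
a sparse support, are Hooley's. The use of the Bombieri--Vinogradov
theorem follows Elliott and Halberstam \cite{EH}, and an average over
the cut-off appears in Friedlander and Iwaniec \cite{FI}. The function
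$G$ is the twisted divisor sum studied by de la Bret\`eche and Tenenbaum
\cite{BT}, and our treatment of its support is the standard one for
Erd\H{o}s' multiplication table problem; see \cite{HT}.

\section{Proof of Theorem \ref{ang}}\label{s2}

We use the upper bound sieve in the form
\begin{equation}\label{sieve}
\#\{q\le x: N-mq\text{ is prime}\}\ll
\left(\frac{mN}{\varphi(mN)}\right)^2\frac{x}{(\log x)^2}
\qquad(x\ge2,\ m\in\NN).
\end{equation}
This is Brun's sieve \cite[Theorem 2.2]{HR}, applied with the two
classes $0$ and $N/m$ modulo each prime up to $\sqrt x$ that does not
divide $2mN$. For $m\le N$ we have $mN/\varphi(mN)\ll\ell$. Our first
lemma uses \eqref{sieve} to remove the primes from the problem.

\begin{lemma}\label{strip}
Let $f,g:\NN\to[0,\infty)$ satisfy $f\le2\tau$. Suppose that
$f(mq)\le g(m)$ whenever $q\nmid 2m$ and $mq\le N$. Then
\[
\sum_{p<N}f(N-p)\ll\frac{N}{L^2}
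\left(1+\ell^4\sum_{m=1}^\infty\frac{g(m)}{m^s}\right).
\]
\end{lemma}

\begin{proof}
Let $\eta=10\ell/L$ and $z=e^{1/\eta}$. By Rankin's trick, the values
$N-p$ with no prime factor above $z$ contribute
\[
\ll N^{1-\eta}\prod_{q\le z}(1-q^{\eta-1})^{-2}
\ll NL^{-10}\exp\Big(2e\sum_{q\le z}\frac1q\Big)\ll NL^{-4}.
\]
Those divisible by some $q^2$ with $q>z$ contribute
$\ll\sum_{q>z}\sum_{k\le N/q^2}\tau(k)\ll NL/z$, which is smaller. Every
other value can be written as $N-p=mq$ with $q>z$ and $q\nmid 2m$. By
\eqref{sieve} with $x=N/m$, these contribute
\[
\ll\sum_{m\le N/z}g(m)\frac{\ell^2N}{m(\log z)^2}
\ll\frac{N\ell^4}{L^2}\sum_{m\le N}\frac{g(m)}{m}.
\]
The lemma follows, since $m^{-1}\le em^{-s}$ for $m\le N$.
\end{proof}

Clearly $\Delta(n)\le r(n)/2\le2\tau(n)$. Suppose that $q\nmid2m$. If
$q\equiv3\pmod4$ then $r(mq)=0$. Otherwise $q=\varpi\overline\varpi$,
and the Gaussian integers of norm $mq$ are the numbers $\varpi\beta$ and
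$\overline\varpi\beta$ with $|\beta|^2=m$, each occurring once. Hence
\[
S_{mq}(t)=S_m(t-\theta(\varpi))+S_m(t+\theta(\varpi)).
\]
In both cases $\Delta(mq)\le2\Delta(m)$. By Lemma \ref{strip} it now
suffices to prove that
\begin{equation}\label{goal}
\sum_m\Delta(m)m^{-s}\ll L^{5/6}.
\end{equation}

Let $P=\prod_{q\equiv1\ (\mathrm{mod}\ 4)}(1-q^{-s})^{-1}$. The Euler
products show that $\sum_m r(m)m^{-s}\asymp P^2$ and
$\sum_{r(m)>0}m^{-s}\asymp P$. As the first sum equals
$4\zeta(s)\sum_k\chi(k)k^{-s}$, we obtain
\begin{equation}\label{euler}
\sum_m r(m)m^{-s}\ll L,\qquad \sum_{r(m)>0}m^{-s}\ll L^{1/2}.
\end{equation}
All the cancellation comes from the next lemma, in which $\alpha$ and
$\beta$ run over $\ZZ[i]$.

\begin{lemma}\label{pairs}
Let $K:\RR/\ZZ\to[-1,1]$ have mean value zero and Lipschitz constant at
most $A$, where $A\ge2$. Then
\[
\sum_{|\alpha|=|\beta|>0}
\frac{K(\theta(\alpha)-\theta(\beta))}{|\alpha|^{2s}}\ll L\log A.
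\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of $\mu\in\ZZ[i]$ coprime to $\overline\mu$.
Two coprime Gaussian integers of equal norm are conjugate, up to a unit.
Thus, on extracting one of the four highest common factors $\gamma$, we
see that each pair $(\alpha,\beta)$ arises exactly four times as
$(\gamma\mu,\,i^j\gamma\overline\mu)$ with $\gamma\ne0$,
$\mu\in\mathcal M$ and $j$ modulo $4$. Our sum is therefore
\[
\frac14\sum_{\gamma\ne0}|\gamma|^{-2s}\sum_{\mu\in\mathcal M}F(\mu),
\qquad\text{where}\quad
F(w)=|w|^{-2s}\sum_{j=0}^3K\big(2\theta(w)+\tfrac j4\big).
\]
The sum over $\gamma$ is $O(L)$, by \eqref{euler}. Every non-zero
$\nu\in\ZZ[i]$ is uniquely of the form $k\mu$ or $k(1+i)\mu$ with
$k\in\NN$ and $\mu\in\mathcal M$. Moreover $F(kw)=k^{-2s}F(w)$ and
$F((1+i)w)=2^{-s}F(w)$, whence
\[
\sum_{\nu\ne0}F(\nu)=\zeta(2s)(1+2^{-s})\sum_{\mu\in\mathcal M}F(\mu).
\]
It remains to show that the left-hand side is $O(\log A)$.

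The terms with $|\nu|\le A$ contribute $O(\log A)$ trivially. For
$|\nu|>A$ we replace $F(\nu)$ by the integral of $F$ over the unit
square centred at $\nu$. The error is $O(A|\nu|^{-3})$, and these errors
have sum $O(1)$. The union of the squares differs from the region
$|w|>A$ only within the annulus $A-1\le|w|\le A+1$, over which $|F|$ has
integral $O(1)$. Finally, the integral of $F$ over $|w|>A$ converges
absolutely, and it vanishes because $F$ has mean zero on every circle
about the origin.
\end{proof}

Now put
\[
V(m)=\int_0^1S_m(t)^2\,dt
=\sum_{|\alpha|^2=|\beta|^2=m}K(\theta(\alpha)-\theta(\beta)),
\]
where $K(x)=\int_0^1\psi(t)\psi(t+x)\,dt$. For $0\le x\le1$ this is
$\frac12(x^2-x+\frac16)$. Lemma \ref{pairs} applies with $A=2$, and
gives $\sum_mV(m)m^{-s}\ll L$.

To pass from $V$ to $\Delta$, note that $S_m(t+v)\le S_m(t)+r(m)v$ for
$v\ge0$. So if $|S_m(t)|=\sigma>0$, then for one choice of sign we have
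$|S_m(t\pm v)|\ge\sigma-r(m)v$ throughout the range
$0\le v\le\sigma/r(m)$, whose length is at most $\frac12$. Squaring and
integrating gives $V(m)\ge\sigma^3/(3r(m))$. Thus
\begin{equation}\label{lev}
\Delta(m)^3\le3r(m)V(m).
\end{equation}
H\"older's inequality and \eqref{euler} now yield
\[
\sum_m\frac{\Delta(m)}{m^s}\ll
\Big(\sum_{r(m)>0}\frac1{m^s}\Big)^{1/3}
\Big(\sum_m\frac{r(m)}{m^s}\Big)^{1/3}
\Big(\sum_m\frac{V(m)}{m^s}\Big)^{1/3}\ll L^{5/6}.
\]
This proves \eqref{goal}, and with it Theorem \ref{ang}.

\medskip

Although we do not need them, the Weyl sums
$f_h(n)=\frac14\big|\sum_{|\alpha|^2=n}(\alpha/|\alpha|)^h\big|$ are
covered by the same two lemmas. As before, $f_h\le\tau$ and
$f_h(mq)\le2f_h(m)$ for $q\nmid2m$. Taking $K(x)=\cos2\pi hx$ in Lemma
\ref{pairs} gives $\sum f_h(m)^2m^{-s}\ll L\log2h$, and so
$\sum f_h(m)m^{-s}\ll L^{3/4}(\log2h)^{1/2}$ by Cauchy's inequality and
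\eqref{euler}. Lemma \ref{strip} then shows that
\[
\sum_{p<N}f_h(N-p)\ll N\ell^4L^{-5/4}(\log2h)^{1/2}
\]
for every $h\in\NN$. For $h\le L$ this implies \cite[Theorem 1.2]{HB}.

\section{Proof of Theorem \ref{rad}}\label{s3}

The Bombieri--Vinogradov theorem \cite[Chapter 28]{D} supplies a
constant $B>0$ such that, with $D=N^{1/2}L^{-B}$,
\begin{equation}\label{BV}
\sum_{k\le4D}\ \max_{x\le N}\ \max_{(j,k)=1}
\left|\pi(x;k,j)-\frac{\pi(x)}{\varphi(k)}\right|\ll NL^{-2}.
\end{equation}
A residue class which is not reduced contains at most one prime, so such
classes will contribute only $O(D)$ below. We may assume that
$x\le N-1$, since $C(N)\ll\ell$. For $0\le u\le1$ we set $y_1=e^uD$ and
$y_2=e^uN/D$, and split the sum
\[
r(N-p)=4\sum_{d\mid N-p}\chi(d)
\]
into the ranges $d\le y_1$, $y_1<d\le y_2$ and $d>y_2$.

By \eqref{BV}, the first range contributes
\[
4\pi(x)\sum_{d\le y_1,\ (d,N)=1}\frac{\chi(d)}{\varphi(d)}+O(NL^{-2}).
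\]
Let $w$ be multiplicative and supported on square-free integers, with
$w(q)=-1$ for $q\mid N$ and $w(q)=1/(q-1)$ otherwise. Then
$\sum_{k\mid d}w(k)$ is $d/\varphi(d)$ if $(d,N)=1$, and zero if not.
Since $\sum_{j\le v}\chi(j)/j=\pi/4+O(v^{-1/2})$ for all $v>0$, the sum
over $d$ is
\[
\sum_{k}\frac{w(k)\chi(k)}{k}
\left\{\frac\pi4+O\big((k/y_1)^{1/2}\big)\right\}
=\frac{C(N)}4+O\big(\tau(N)D^{-1/2}\big).
\]
The Prime Number Theorem gives $\pi(x)=x/L+O(NL^{-2})$ for $x\le N$.
The first range therefore contributes $C(N)x/L+O(N\ell L^{-2})$.

In the third range write $N-p=dk$, so that $k<D$. For each $k$ we are
counting primes $p\le x$ with $p<N-ky_2$. The weight $\chi(d)$ is $1$
for $p\equiv N-k\pmod{4k}$, is $-1$ for $p\equiv N+k\pmod{4k}$, and
vanishes otherwise. These two classes agree modulo $2k$, so either both
are reduced or neither is. The main terms from \eqref{BV} thus cancel,
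and the contribution is $O(NL^{-2})$.

For the middle range we average over $u$. Define
\[
G(n,t)=\sum_{\substack{d\mid n\\ t<\log d\le t+1}}\chi(d),\qquad
J_B=\left[\tfrac12L-B\ell,\ \tfrac12L+B\ell\right].
\]
Substituting $t=\log d-u$ for each $d$, we find that
\[
\int_0^1\sum_{\substack{d\mid n\\ y_1<d\le y_2}}\chi(d)\,du
=\int_{J_B}G(n,t)\,dt.
\]
So it is enough to show that the function $f(n)=\int_{J_B}|G(n,t)|\,dt$
satisfies
\begin{equation}\label{mid}
\sum_{p<N}f(N-p)\ll N\ell^5L^{-25/24}.
\end{equation}

Note that $f\le\tau$. Write $n'$ for the odd part of $n$. There are
$O(NL^{-7})$ integers $n\le N$ with $n'\le NL^{-8}$. By Cauchy's
inequality and the bound $\sum_{n\le N}\tau(n)^2\ll NL^3$ they
contribute $O(NL^{-2})$ to \eqref{mid}, and we may redefine $f$ to be
zero on them. Now let $n=mq\le N$ with $q\nmid2m$ and $n'>NL^{-8}$. The
odd divisors of $n$ that do not divide $m$ are the numbers $n'/k$, where
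$k$ is an odd divisor of $m$. Hence
\[
G(n,t)=G(m,t)+\chi(n')\,G(m,\log n'-1-t)
\]
for all but finitely many $t$. If $t\in J_B$ then
$\log n'-1-t\in J_{B+9}$. We may therefore apply Lemma \ref{strip} with
\[
g(m)=2\int_{J_{B+9}}|G(m,t)|\,dt.
\]
Since $J_{B+9}$ has length $O(\ell)$, the estimate \eqref{mid} is a
consequence of our final lemma.

\begin{lemma}
For $L/3\le t\le2L/3$ we have $\sum_m|G(m,t)|m^{-s}\ll L^{23/24}$.
\end{lemma}

\begin{proof}
Put $y=e^t$ and $\varphi_s(k)=k^s\prod_{q\mid k}(1-q^{-s})$, so that
$(d_1,d_2)^s=\sum_{k\mid(d_1,d_2)}\varphi_s(k)$. Expanding the square,
as in Selberg's sieve, gives
\[
\sum_m\frac{G(m,t)^2}{m^s}
=\zeta(s)\sum_{y<d_1,d_2\le ey}\frac{\chi(d_1d_2)}{[d_1,d_2]^s}
=\zeta(s)\sum_{k\le ey}\varphi_s(k)
\Big(\sum_{\substack{y<d\le ey\\ k\mid d}}\frac{\chi(d)}{d^s}\Big)^2.
\]
The non-zero terms of the inner sum alternate in sign and decrease in
size, so its modulus is at most $y^{-s}$. Consequently
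\begin{equation}\label{G2}
\sum_mG(m,t)^2m^{-s}\le\zeta(s)(ey)^{1+s}y^{-2s}\ll L.
\end{equation}

Next let $\kappa$ be completely multiplicative, with $\kappa(q)=2/3$ for
all $q$. The Euler products give
\begin{equation}\label{kap}
\sum_m\kappa(m)m^{-s}\ll L^{2/3},\qquad
\sum_m\kappa(m)^{-1}m^{-s}\ll L^{3/2}.
\end{equation}
Using $\log d=\sum_{j\mid d}\Lambda(j)$ and Chebyshev's bound, we have
\[
\sum_{d\le ey}\kappa(d)\log d
\le\sum_{k\le ey}\kappa(k)\sum_{j\le ey/k}\Lambda(j)
\ll y\sum_{k\le N}\frac{\kappa(k)}k\ll yL^{2/3},
\]
so that $\sum_{y<d\le ey}\kappa(d)/d\ll L^{-1/3}$. If $G(m,t)\ne0$ then
$m=dk$ with $y<d\le ey$. It follows that
\begin{equation}\label{supp}
\sum_{G(m,t)\ne0}\kappa(m)m^{-s}\ll L^{-1/3}L^{2/3}=L^{1/3}.
\end{equation}
We now apply H\"older's inequality, with exponents $2,4,4$, to
\eqref{G2}, the second bound in \eqref{kap}, and \eqref{supp}. This
gives
\[
\sum_m|G(m,t)|m^{-s}\ll L^{1/2}L^{3/8}L^{1/12}=L^{23/24},
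\]
as required.
\end{proof}

This completes the proof of Theorem \ref{rad}, and hence of Theorem
\ref{main}.

\end{document}
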